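# Symplectic cobordisms between Seifert links: a sharp inequality and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen proved that a symplectic homology cobordism between lens spaces with their canonical contact structures is diffeomorphic to a product. We show that every weakly exact symplectic cobordism from a canonical $L(p',q')$ to a canonical $L(p,q)$ satisfies $p'\le p$, with equality exactly when it is *symplectically* trivial. No assumption on homology is needed. For links of weighted homogeneous surface singularities, we prove that the invariant $\chi/\sqrt e$ cannot increase along a weakly exact cobordism with torsion first Chern class. Equality again characterises the trivial cobordism. In particular, every symplectic rational homology cobordism from such a link to itself is trivial. Finally, we show that Chen's theorem fails for some non-canonical tight lens spaces.

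## 1. Introduction

### Definitions

A *symplectic cobordism* from $(Y_-,\xi_-)$ to $(Y_+,\xi_+)$ is a compact connected symplectic 4-manifold $(W,\omega)$ with $\partial W=Y_+\sqcup -Y_-$, together with a primitive $\lambda$ of $\omega$ near $\partial W$ that restricts to positive contact forms for $\xi_\pm$. It is *weakly exact* if $\omega$ is exact, and *Liouville* if $\lambda$ extends to a primitive on all of $W$.

We call $W$ *trivial* if $(\omega,\lambda)$ can be deformed, through symplectic cobordism structures, to one isomorphic to $([1,2]\times Y_+,\,d(r\alpha),\,r\alpha)$, where $\ker\alpha=\xi_+$. A trivial cobordism is diffeomorphic to a product, and its ends are contactomorphic by Gray's theorem.

### Previous results

Let $\xi_0$ denote the canonical contact structure on $S^3/G$, where $G\subset U(2)$ is finite and acts freely. Beyond the case of $S^3$, due to Gromov, Eliashberg and McDuff, the best results I know are the following.

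* Chen [C1]: a symplectic integral homology cobordism between lens spaces with the structures $\xi_0$ is diffeomorphic to a product.
* Chen [C2]: a symplectic $s$-cobordism from $(S^3/G,\xi_0)$ to itself is diffeomorphic to a product.
* Etnyre and Roy [ER]: along a Stein cobordism between tight lens spaces, the length of the continued fraction cannot decrease. If the lengths agree, it is an $h$-cobordism with contactomorphic ends. They conjecture that it is then a product.

Hind, Pinsonnault and Wu [HPW] have related symplectic results for $L(n,1)$. All these results concern finite fundamental groups.

### New results

Let $Y$ be a closed connected 3-manifold with a contact form $\alpha$ whose Reeb flow is an effective action of $\mathbb R/\mathbb Z$. Let $\chi$ be the orbifold Euler characteristic of the orbit space, and put
$$e=\int_Y\alpha\wedge d\alpha>0,\qquad \kappa(Y)=\chi/\sqrt e .$$
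We call $(Y,\ker\alpha)$ a *Seifert link* if either $\chi\le0$, or $Y=S^3/G$ and $\alpha$ is a multiple of the standard form.

Up to contactomorphism, this class contains the links of all weighted homogeneous normal surface singularities, since those with $\chi>0$ are quotient singularities. In particular it contains all Brieskorn 3-manifolds and all prequantisation circle bundles over closed surfaces.

For $S^3/G$, let $Z\subset G$ be the subgroup of scalars. The orbit space is $S^2/(G/Z)$, so $\chi=2|Z|/|G|$ and $e=|Z|^2/|G|$. Hence $\kappa(S^3/G)=2/\sqrt{|G|}$. It also follows that every Seifert link satisfies
$$\chi\le 2/a\quad\text{for the order } a\ge 1\text{ of each isotropy group of the Reeb flow.}\tag{1}$$

**Theorem A.** *Let $W$ be a symplectic cobordism from a Seifert link $Y_-$ to a Seifert link $Y_+$. Suppose that $[\omega]$ and $c_1(W)$ vanish in $H^2(W;\mathbb R)$. Then*
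$$\kappa(Y_+)\le\kappa(Y_-),$$
*with equality if and only if $W$ is trivial. If equality holds and $W$ is Liouville, the deformation can be taken through Liouville cobordisms.*

Every symplectic rational homology cobordism between Seifert links satisfies the hypothesis. Indeed, $H^2(W;\mathbb R)$ then injects into $H^2(Y_+;\mathbb R)$, where both classes restrict to multiples of $[d\alpha]=0$.

For lens spaces, the condition on $c_1$ can be dropped.

**Theorem B.** *Let $W$ be a weakly exact symplectic cobordism from $(L(p',q'),\xi_0)$ to $(L(p,q),\xi_0)$. Then $p'\le p$, with equality if and only if $W$ is trivial.*

Exactness is necessary, because there are symplectic cobordisms between any two tight lens spaces [ER].

**Corollary C.** *A symplectic cobordism is trivial in each of the following cases.*

1. *It is a rational homology cobordism between Seifert links with isomorphic fundamental groups. This includes every $h$-cobordism between Seifert links.*
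2. *It is a weakly exact cobordism from $(S^3/G,\xi_0)$ to itself.*
3. *It is an integral homology cobordism from $(L(p,q),\xi_0)$ to a lens space with an arbitrary contact structure.*

Thus both of Chen's theorems hold under weaker hypotheses and with a symplectic conclusion, and the rigidity extends to infinite fundamental groups.

The assumption on the concave end in (3) cannot be weakened to tightness. We deduce this from Dimitroglou Rizell's knotted Lagrangian concordances [DR].

**Proposition D.** *For every $n$, some tight lens space admits $n$ Liouville integral homology cobordisms to itself whose fundamental groups are non-abelian and pairwise non-isomorphic.*

These examples are not Stein, by [ER]. The Etnyre–Roy conjecture for non-canonical structures is not settled here.

### Method

We close up $W$ to an orbifold and use Chen's adjunction formula, as in [C1]. The new point is to collapse the Reeb orbits at *both* ends. The two resulting curves determine a real class of square zero, and a single identity, (7) below, shows that this class is nef when $\kappa(Y_+)\ge\kappa(Y_-)$.

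The use of the log canonical class is borrowed from the theory of open algebraic surfaces. The number $\kappa^2$ is Wahl's characteristic number [Wa] when $\chi\le 0$, and the normalised volume of the singularity when $\chi>0$. So Theorem A is a symplectic analogue of semicontinuity theorems such as [BL].

## 2. Tools and set-up

### Standard facts

Let $(X,\omega_X)$ be a closed symplectic 4-manifold with canonical class $K_X$, and let $J$ be any compatible almost complex structure. We identify homology and cohomology by Poincaré duality. A *curve* is an irreducible closed $J$-holomorphic curve. A class is *effective* if it is a sum, possibly empty, of classes of curves.

* **(F1)** If $b^+>1$, then $K_X$ is effective [T].
* **(F2)** If $b^+=1$, $b_1=0$, and $A$ is an integral class with $A^2\ge K_X\cdot A$, then $A$ or $K_X-A$ is effective. This is [T] combined with wall crossing [LL].
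* **(F3)** The class of an embedded symplectic sphere of square $-1$ or $0$ is effective. For square $0$, a connected stable curve of genus zero in that class passes through every point. Moreover, $X$ is then a blow-up of a symplectic $S^2$-bundle with that fibre class [M, We].
* **(F4)** If $b^+=1$ and $X$ is not a blow-up of $\mathbb{CP}^2$ or of an $S^2$-bundle, then its minimal model satisfies $K^2\ge0$ and $K\cdot[\omega]\ge0$ [Liu].
* **(F5)** In any almost complex 4-manifold, an embedded holomorphic sphere with trivial normal bundle has a neighbourhood smoothly fibred over a disc by holomorphic spheres, with the given sphere as one fibre [HLS, We].

### Closing up the cobordism

Let $W$ be as in Theorem A. Write $\alpha_\pm,R_\pm,\chi_\pm,e_\pm,\kappa_\pm$ for the contact forms, Reeb fields and invariants of its ends.

**Through Section 4 we assume $\kappa_+\ge\kappa_-$.** We shall prove that $\kappa_+=\kappa_-$ and that $W$ is trivial.

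Adding pieces of the symplectisations to $W$ changes it only by a deformation. So we may assume that $\lambda=r\alpha_\pm$ on collars of $Y_\pm=\{r=r_\pm\}$.

Collapse the Reeb orbits in $\partial W$. This symplectic cut [Le] is a closed symplectic orbifold $(M,\omega)$. It contains disjoint symplectic suborbifolds $\Sigma_\pm=Y_\pm/S^1$, whose union $\Sigma$ has complement $\operatorname{int}W$. The singular points of $M$ are isolated cyclic quotient points on $\Sigma$, one for each exceptional orbit. With $K=-c_1(TM)$, we have
$$\Sigma_\pm^2=\pm e_\pm,\qquad (K+\Sigma_\pm)\cdot\Sigma_\pm=-\chi_\pm .$$

The Reeb flows give a circle action near $\Sigma$ with fixed set $\Sigma$. Choose a compatible $J$ that is invariant near $\Sigma$ and standard in equivariant Darboux charts at the singular points. Then $\Sigma_\pm$ are $J$-holomorphic.

Let $\pi:X\to M$ be the minimal resolution, and keep the name $J$ for the induced almost complex structure. There is a symplectic form $\omega_X$ compatible with $J$ and equal to $\omega$ outside the charts. To construct it, replace the potential $|z|^2$ in each chart by a regularised maximum of $|z|^2$ and a small constant. Then add a small multiple of a curvature form of a $\pi$-ample divisor supported on the contracted curves.

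Put $H=H_2(M;\mathbb R)$. We identify $H$ with the orthogonal complement in $H_2(X;\mathbb R)$ of the contracted curves, whose span is negative definite. Then $\pi_*$ is the orthogonal projection onto $H$. It sends $K_X$ to $K$ and $[\omega_X]$ to $[\omega]$.

A *curve in $M$* is the image of a curve in $X$ that is not contracted. Put
$$L=K+\Sigma_++\Sigma_- .$$

**Lemma 1.** *Distinct curves in $M$ have non-negative intersection number, which is zero only if they are disjoint. Let $C\ne\Sigma_\pm$ be a curve whose normalisation has genus $g$ and has $n$ points over $\Sigma$. Then*
$$(L+C)\cdot C\ge 2g-2+n.$$
*If equality holds, $C$ is an embedded suborbifold transverse to $\Sigma$. Also, whenever $C$ meets $\Sigma_+$, we have $C\cdot\Sigma_+\ge\chi_+/2$.*

*Proof.* Near a point over a singularity $\mathbb C^2/\mathbb Z_a$, the normalisation map is holomorphic. Its local monodromy has some order $m$ dividing $a$. After the substitution $\zeta\mapsto\zeta^m$, it lifts to an equivariant holomorphic map to $\mathbb C^2$. Giving this point the order $m$ makes our curves $J$-holomorphic curves in the sense of [C1]. The first assertion now follows from the intersection formula [C1, Theorem 3.2].

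Let $m_1,\dots,m_n\ge1$ be the orders of the points over $\Sigma$. There are no other orbifold points. Let $d_i\ge1$ be the intersection multiplicity of a local lift with $\Sigma$ in the chart. The intersection formula gives
$$C\cdot\Sigma=\sum_i d_i/m_i .$$
The adjunction formula [C1, Corollary 3.3] gives
$$(K+C)\cdot C\ge2g-2+\sum_i(1-1/m_i),$$
with equality only for an embedded suborbifold. Adding these proves the inequality and the statement about equality.

Finally, a point over $\Sigma_+$ with isotropy order $a$ in $M$ contributes at least $1/a$ to $C\cdot\Sigma_+$. By (1), this is at least $\chi_+/2$. ∎

### Coordinates on $H$

Put $\sigma_\pm=\Sigma_\pm/\sqrt{e_\pm}$, so that $\sigma_\pm^2=\pm1$. There is an orthogonal splitting
$$H=\mathbb R\sigma_+\oplus\mathbb R\sigma_-\oplus H_0 .$$
By the exact sequence of $(M,M\setminus\Sigma)$, the summand $H_0$ is the image of $H_2(W;\mathbb R)$. The hypothesis of Theorem A therefore implies that $[\omega]$ and $K$ vanish on $H_0$. Since $L\cdot\Sigma_\pm=-\chi_\pm$, we obtain
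$$L=-\kappa_+\sigma_++\kappa_-\sigma_- .\tag{2}$$

For a curve $C\ne\Sigma_\pm$, put $u=C\cdot\sigma_+\ge0$ and $v=C\cdot\sigma_-\ge0$. Then, for some $C_0\in H_0$,
$$C=u\sigma_+-v\sigma_-+C_0,\qquad L\cdot C=-\kappa_+u+\kappa_-v .\tag{3}$$
The area $\omega(C)=u\,\omega(\sigma_+)-v\,\omega(\sigma_-)$ is positive, so $C$ meets $\Sigma_+$. With Lemma 1 this gives
$$u>0,\qquad 2u\ge\kappa_+ .\tag{4}$$

## 3. The inequality

**Lemma 2.** *We have $b^+(X)=1$. Hence $H_0$ is negative definite.*

*Proof.* Suppose $b^+(X)>1$. By (F1), $K=\pi_*K_X$ is a sum of curves in $M$. So $K\cdot C\ge0$ for every curve $C$ with $C^2\ge0$. Taking $C=\Sigma_+$ gives $-\chi_+-e_+\ge0$. Therefore $\kappa_-\le\kappa_+<0$.

We claim that $L\cdot C\ge0$ for every curve. This holds for $\Sigma_\pm$, since $L\cdot\Sigma_\pm=-\chi_\pm$. Suppose another curve has $L\cdot C<0$. By (3), $v>0$, so $C$ meets both $\Sigma_+$ and $\Sigma_-$. Lemma 1 gives $C^2\ge-L\cdot C>0$. But then $L\cdot C\ge K\cdot C\ge0$, a contradiction.

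The claim implies $L\cdot K\ge0$. On the other hand, (2) gives
$$L\cdot K=L^2-L\cdot(\Sigma_++\Sigma_-)=\kappa_+^2-\kappa_-^2+\chi_++\chi_-<0 .$$
This contradiction proves the lemma. ∎

Define the real class $F=\sigma_+-\sigma_-$. It satisfies
$$F^2=0,\qquad F\cdot\Sigma_\pm=\sqrt{e_\pm}>0,\tag{5}$$
$$K_X\cdot F=K\cdot F=\kappa_--\kappa_+-\sqrt{e_+}-\sqrt{e_-}<0 .\tag{6}$$
Call a curve $C$ in $M$ *null* if $F\cdot C=0$.

**Lemma 3.** *Every curve in $M$, and hence every curve in $X$, has $F\cdot C\ge0$. If a null curve $C$ exists, then:*

* *$\kappa_+=\kappa_-$;*
* *$[C]$ is a positive multiple of $F$;*
* *$C$ is an embedded suborbifold sphere meeting each of $\Sigma_\pm$ transversely in one point.*

*Proof.* By (5), we may assume $C\neq\Sigma_\pm$. Suppose $F\cdot C=u-v\le0$. Then $v\ge u>0$, so $n\ge2$ in Lemma 1. Using (3),
$$
\begin{aligned}
0\le 2g-2+n&\le(L+C)\cdot C\\
&=C_0^2+u^2-v^2-\kappa_+u+\kappa_-v\\
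&=C_0^2-(v-u)^2-(v-u)(2u-\kappa_+)-(\kappa_+-\kappa_-)v .
\end{aligned}\tag{7}
$$
Each of the four terms in the last line is non-positive, by Lemma 2, (4) and the standing assumption. So all four vanish. This gives $C_0=0$, $u=v$ and $\kappa_+=\kappa_-$. It also gives $g=0$, $n=2$ and equality in Lemma 1. ∎

**Lemma 4.** *A null curve exists.*

*Proof.* It suffices to find an effective class $A$ in $X$ with $F\cdot A\le0$ and $\pi_*A\ne0$. All its components are then orthogonal to $F$ by Lemma 3, and at least one is not contracted.

The class $\Sigma_+\in H$ has positive square and positive area. So, by (5), $F$ lies in the closure of the forward cone, that is, of the component of $\{A^2>0\}$ containing $[\omega_X]$. In particular $\omega_X(F)>0$.

*Case 1: $b_1(X)=0$.* The closure of the line $\mathbb RF$ in the torus $H_2(X;\mathbb R)/H_2(X;\mathbb Z)$ is a subtorus. Let $\mathfrak t$ be its Lie algebra. Every ray $\{tF:t\ge t_0\}$ is dense in this subtorus. The set $\{\eta\in\mathfrak t:F\cdot\eta\le0\}$ has interior points, relative to $\mathfrak t$, arbitrarily close to $0$.

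Hence there are integral classes $A=tF+\eta$ with $t$ arbitrarily large, $\eta$ arbitrarily small, and $F\cdot A=F\cdot\eta\le0$. For small $\eta$ and large $t$, (6) gives
$$A^2-K_X\cdot A=t\,(2F\cdot\eta-K_X\cdot F)+\eta^2-K_X\cdot\eta>0 .$$
Also $\omega_X(K_X-A)<0$ and $A\cdot\Sigma_+>0$. So $A$ is effective by (F2), and $\pi_*A\ne0$.

*Case 2: $b_1(X)>0$.* Then $X$ is not rational. Suppose it is not a blow-up of an $S^2$-bundle. Write $K_X=K_{\min}+\sum E_i$, where $K_{\min}$ comes from the minimal model and the $E_i$ are exceptional classes. By (F4), $K_{\min}$ lies in the closed forward cone, so $K_{\min}\cdot F\ge0$. By (F3) and Lemma 3, $E_i\cdot F\ge0$. This contradicts (6).

So $X$ is an $N$-fold blow-up of an $S^2$-bundle over a surface of genus $h\ge1$, and
$$K_X^2=8(1-h)-N\le-N .$$
Let $f$ be the fibre class and $E_1,\dots,E_N$ the exceptional classes of the blow-ups. The classes $f$, $E_i$ and $f-E_i$ are effective. Writing $c=F\cdot f\geq 0$, we therefore have $0\le F\cdot E_i\le c$.

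Suppose $c>0$, and put $P=K_X+2F/c$. Then $P\cdot f=0$, so $P$ lies in the span of $f,E_1,\dots,E_N$. Also $|P\cdot E_i|\le1$. Hence
$$-N\le-\sum_i(P\cdot E_i)^2=P^2=K_X^2+\frac4c\,K_X\cdot F<-N,$$
which is absurd. So $F\cdot f=0$.

Finally, $\pi_*f\ne0$, because $f$ is a non-zero class of square zero and $\ker\pi_*$ is negative definite. Take $A=f$. ∎

Lemmas 3 and 4 prove that $\kappa_+=\kappa_-$.

## 4. The equality case

**Lemma 5.** *$M$ is the disjoint union of its null curves. It carries a smooth $\mathbb C^*$-action that preserves each null curve, is holomorphic on it, and fixes $\Sigma$.*

*Proof.* Distinct null curves are disjoint, since their classes are multiples of $F$.

Let $C$ be a null curve, and let $a_\pm$ be the isotropy orders at $C\cap\Sigma_\pm$. The normal orbibundle of $C$ has degree $C^2=0$. Modulo $\mathbb Z$, this degree is $b_+/a_++b_-/a_-$, where $b_\pm$ is coprime to $a_\pm$ because the singularities are isolated. Hence $a_+=a_-=:a$, and $C\cong S^2/\mathbb Z_a$.

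Pull back a tubular neighbourhood $U$ of $C$ along $S^2\to C$. This exhibits $U$ as $\widetilde U/\mathbb Z_a$, where $\widetilde U$ is an almost complex manifold. The preimage $\widetilde C$ of $C$ is an embedded holomorphic sphere of square zero.

By (F5), there are a disc $\Delta$ and a smooth open embedding
$$\Psi:\mathbb{CP}^1\times\Delta\to\widetilde U$$
such that each $\Psi(\cdot,z)$ is holomorphic and $\Psi(\cdot,0)$ parametrises $\widetilde C$. After shrinking $\Delta$, each of these leaves meets the preimage of each of $\Sigma_\pm$ once, transversely. Reparametrise the leaves so that $\Sigma_-$ corresponds to $0$ and $\Sigma_+$ to $\infty$.

A deck transformation takes a leaf near $\widetilde C$ to a holomorphic sphere having intersection number zero with every leaf. By positivity of intersections, that sphere is itself a leaf. So we may assume that the image of $\Psi$ is invariant.

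Deck transformations map leaves biholomorphically and preserve $0$ and $\infty$. They therefore commute with the action
$$\zeta\cdot\Psi(t,z)=\Psi(\zeta t,z),\qquad\zeta\in\mathbb C^*,\tag{8}$$
which descends to a neighbourhood of $C$ in $M$.

The group $\mathbb Z_a$ acts freely on $\Delta\setminus\{0\}$, as one sees on the preimage of $\Sigma_+$. So the leaves with $z\ne0$ embed in $M$ as null curves avoiding the singular points. Call such null curves *regular*. We have shown that the union $\mathcal U$ of all null curves is open, and that the regular ones are dense in it.

All regular null curves lift to $X$ in the same class $F/\sqrt{e_+}$. Let $x\in\overline{\mathcal U}$. By Gromov compactness, some connected stable curve in this class meets $\pi^{-1}(x)$. By Lemma 3, each of its components is either contracted or maps to a null curve. They are not all contracted, so $x\in\mathcal U$.

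Thus $\mathcal U$ is open, closed and, by Lemma 4, non-empty. So $\mathcal U=M$. On a regular null curve, the action (8) is determined by the complex structure and the two points on $\Sigma$. The local actions therefore agree on overlaps. ∎

### A product structure

Let $W^\flat$ denote $W$ with $\rho=|r-r_\pm|^{1/2}$ as its collar coordinate at the boundary. The smooth structure in the interior is unchanged. By the construction of the symplectic cut, $W^\flat$ is the real oriented blow-up of $M$ along $\Sigma$.

The maps $\Psi$ lift to the real blow-ups. Writing $t=\frac{s}{1-s}e^{2\pi i\theta}$, we obtain local models
$$([0,1]\times S^1\times\Delta)/\mathbb Z_a$$
for $W^\flat$. The $\mathbb C^*$-action is generated by two commuting global vector fields, given in these models by
$$T=\partial_\theta,\qquad V=s(1-s)\,\partial_s .$$
In the interior $T=2\pi JV$, so $\omega(V,T)>0$.

We claim that $T=R_\pm$ on $Y_\pm$. A circle action fixing $\Sigma$ acts on the boundary of the real blow-up through its linearisation on the normal bundle $TM/T\Sigma$. The action (8) is linearised by complex multiplication, with weight $+1$ on $\Sigma_-$ and weight $-1$ on $\Sigma_+$. The same holds for the Reeb action, because it preserves $J$ and $\omega(\partial_r,R_\pm)>0$. This proves the claim.

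Divide $V$ by a $T$-invariant function that is positive in the interior and vanishes to first order on the boundary. The result is a smooth $T$-invariant vector field, transverse to the boundary. By the local models, all its trajectories run from $Y_-$ to $Y_+$. Normalising the flow time gives a diffeomorphism
$$(h,\mathrm{pr}):W^\flat\to[0,1]\times Y_+$$
under which $T=(0,R_+)$, and $V$ is a positive multiple of $\partial_h$ in the interior.

Put $\beta=\mathrm{pr}^*\alpha_+$. Then $dh\wedge\beta\wedge d\beta$ is a positive volume form, as one checks along $Y_+$. Every 2-form $\eta$ satisfies
$$\eta\wedge d\beta=\eta(\partial_h,T)\,dh\wedge\beta\wedge d\beta .$$
Consequently
$$d\beta\wedge d\beta=0,\qquad \omega\wedge d\beta>0\quad\text{on }\operatorname{int}W.\tag{9}$$

On $Y_\pm$, the forms $\alpha_\pm$ and $\beta$ are positive contact forms with the same Reeb field. Therefore
$$\alpha_\pm\wedge d\alpha_\pm,\quad\alpha_\pm\wedge d\beta,\quad\beta\wedge d\alpha_\pm,\quad\beta\wedge d\beta\quad\text{are all positive on }Y_\pm.\tag{10}$$
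For small $\delta>0$, these inequalities persist on the hypersurfaces $\{\rho=\delta\}$, which are graphs over $Y_+$ in the product structure.

Let $W_\delta\subset\operatorname{int}W$ be the compact region between these two hypersurfaces. It differs from $W$ only by pieces of symplectisations, so it suffices to show that $W_\delta$ is trivial.

### The deformation

We use Thurston's device of adding a large form pulled back from the base. First consider
$$(\omega+\tau\,d\beta,\ \lambda+\tau\beta),\qquad0\le\tau\le N .$$
By (9), these 2-forms are symplectic. By (10), the primitives restrict to positive contact forms on both ends of $W_\delta$.

Next, for $0\le\tau\le1$, put $\eta_\tau=(1-\tau)\omega+\tau\,dh\wedge\beta$ and
$$\omega_\tau=\eta_\tau+(N+\tau h)\,d\beta,\qquad\lambda_\tau=(1-\tau)\lambda+(N+\tau h)\beta .$$
Then $d\lambda_\tau=\omega_\tau$ wherever $\lambda$ is defined, and
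$$\omega_\tau^2=\eta_\tau^2+2(N+\tau h)\,\eta_\tau\wedge d\beta .$$
Since $\eta_\tau\wedge d\beta>0$ on the compact set $W_\delta$, all the $\omega_\tau$ are symplectic once $N$ is large. Since $\lambda_\tau/N\to\beta$ in $C^1$, uniformly in $\tau$, all the $\lambda_\tau$ restrict to positive contact forms on the ends for large $N$.

The final primitive is $\lambda_1=(N+h)\,\mathrm{pr}^*\alpha_+$. It makes $W_\delta$ the region between two graphs in the symplectisation of $Y_+$. Moving the graphs to the levels $1$ and $2$ shows that $W$ is trivial. If $\lambda$ is globally defined, so is every primitive in this deformation.

**End of the proof of Theorem A.** We have shown that $\kappa_+\ge\kappa_-$ forces both equality and triviality. Conversely, the ends of a trivial cobordism are contactomorphic. So a piece of the symplectisation is a cobordism in the opposite direction, and applying the inequality to it gives $\kappa_+=\kappa_-$. ∎

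## 5. Lens spaces: proof of Theorem B

As in the work of McDuff [M] and Lisca [Lis] on fillings, we cap off with a chain of spheres. For a configuration of curves, $\det$ denotes the absolute value of the determinant of its intersection matrix.

### The closed manifold

The moment cone of $\mathbb C^2/\mathbb Z_p$ has primitive inward normals $n_0,n_1$ with $|\det(n_0,n_1)|=p$. Choose an integral vector $n_2$ with $|\det(n_1,n_2)|=1$, on the side of $\mathbb Rn_1$ opposite to $n_0$. Form the complete fan with rays $n_0,n_1,n_2,-n_1$, and give the cone $\langle-n_1,n_0\rangle$ its Hirzebruch–Jung subdivision.

A large polygon with this normal fan defines a toric orbifold. Remove the quotient of a round ball at the vertex corresponding to $\langle n_0,n_1\rangle$. What remains is a smooth symplectic cap $N_+$ for $(L(p,q),\xi_0)$. It retracts onto a chain of symplectic spheres
$$D_+=D\cup S\cup B,\qquad B=B_1\cup\dots\cup B_k .$$
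Here $D$ corresponds to $n_2$ and $S$ to $-n_1$, and $B_1$ is adjacent to $S$. We have $D^2=0$, $D\cdot S=1$ and $\det B=p$. The chain $B$ is empty exactly when $p=1$.

Fill the concave end with a small toric minimal resolution $N_-$ of $\mathbb C^2/\mathbb Z_{p'}$. It retracts onto a chain $D_-$ of symplectic spheres of square at most $-2$, with $\det D_-=p'$. If $p'=1$, then $N_-$ is a ball and $D_-$ is empty.

After adding collars to $W$, we obtain a closed symplectic manifold $X=N_-\cup W\cup N_+$. Over $\mathbb Q$ there is an orthogonal splitting
$$H_2(X)=H_2(N_-)\oplus H_2(W)\oplus H_2(N_+).\tag{11}$$

Choose a compatible $J$ that makes $D_\pm$ holomorphic and is generic elsewhere. Then every simple $J$-sphere not contained in $D_\pm$ has $c_1\ge1$. By adjunction, such a sphere is an embedded $(-1)$-sphere if its square is negative.

*Every curve $C\not\subset D_-$ meets $D_+$.* Otherwise its $H_2(N_+)$-component vanishes. Its $H_2(N_-)$-component is a non-positive combination of the spheres of $D_-$, because the inverse of their intersection matrix has negative entries. Since $\omega$ vanishes on $H_2(W)$, we would get $\omega(C)\le0$.

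### Fibres

Put $f=[D]$. By (F3), a connected stable curve $Z=\sum m_iC_i$ of genus zero and class $f$ passes through every point. We call these curves *fibres*.

Since $f\cdot C\ge0$ for all curves and $f^2=0$, each component has $f\cdot C_i=0$. Conversely, any curve orthogonal to $f$ that meets $Z$ is a component of $Z$. Since $S\cdot f=1$, exactly one component $C_0$ meets $S$, and $m_0=1$. We call $C_0$ the *root*.

The next lemma is the classical description of degenerate fibres of ruled surfaces. We include a numerical proof, since $J$ need not be integrable.

**Lemma 6.** *A reducible fibre has a $(-1)$-component other than the root. Its weighted dual graph is a tree, obtained from a single root vertex of weight $0$ by blowing up vertices and edges. Every proper subconfiguration is negative definite, and*
$$\det(Z\setminus C_i)=m_i^2,\tag{12}$$
*where $Z\setminus C_i$ denotes the configuration of the remaining components. These statements remain true after formally contracting $(-1)$-components other than the root.*

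*Proof.* We use only the following properties:

* the dual graph is connected, and $C_i\cdot C_j\ge0$ for $i\ne j$;
* $Z\cdot C_i=0$, $K_X\cdot Z=-2$ and $m_0=1$;
* the integers $g_i=1+\frac12(C_i^2+K_X\cdot C_i)$ are non-negative.

The identity
$$\Big(\sum x_iC_i\Big)^2=-\sum_{i<j}m_im_j\,(C_i\cdot C_j)\Big(\frac{x_i}{m_i}-\frac{x_j}{m_j}\Big)^2$$
shows that the intersection matrix is negative semidefinite, with kernel spanned by $(m_i)$. So proper subconfigurations are negative definite.

In a reducible fibre it follows that $K_X\cdot C_i\ge-1$, with equality exactly when $g_i=0$ and $C_i^2=-1$. Since $K_X\cdot Z=-2$ and $m_0=1$, equality holds for some component $E\ne C_0$.

Contract $E$ formally: replace each other $C_i$ by $C_i+d_iE$, where $d_i=C_i\cdot E$, and replace $K_X$ by $K_X-E$. This preserves the listed properties and increases $g_i$ by $d_i(d_i-1)/2$.

We show by induction that the graph is a tree of the stated kind, with all $g_i=0$. A system with one component has $C_0^2=0$ and $g_0=0$. In general, apply the inductive hypothesis to the contracted system. It follows that all $d_i\le1$, that $E$ has at most two neighbours, and that these are not adjacent to each other. So the original graph is a blow-up of the contracted one.

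Finally, the adjugate of the negative of the intersection matrix is $c\,(m_im_j)$ for some constant $c$. The blow-up description shows that $Z\setminus C_0$ is unimodular. So $c=1$, which is (12). ∎

*If a reducible fibre exists, then $B\neq\emptyset$, the fibre contains $B$, and its root is $B_1$.* Indeed, take a $(-1)$-component other than the root. It is not in $D_-$, so it meets $D_+$. It meets neither $D$ nor $S$, so it meets $B$. Since $B$ is connected and its components are orthogonal to $f$, the fibre contains all of $B$.

In particular there is at most one reducible fibre, and there is none if $p=1$.

### The inequality

We may assume $p'\ge2$. The components of $D_-$ are orthogonal to $f$ and have negative square, so $D_-$ lies in the reducible fibre $Z$.

Every component of $Z$ outside $B\cup D_-$ is a $(-1)$-sphere meeting $B$. Since the graph is a tree, these spheres are pairwise disjoint and each meets $B$ once. Exactly one of them, say $E$, meets $D_-$. The others, say $j$ in number, are leaves attached to $B$.

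Contract these $j$ leaves. This raises some self-intersections in $B$ and gives a negative definite chain $B'$. Hence
$$\det B'\le\det B=p,\qquad\text{with equality only if }j=0.\tag{13}$$

Continue to contract $(-1)$-vertices other than $E$ and the root, for as long as possible. No such vertex is adjacent to $E$, because two adjacent $(-1)$-vertices are not negative definite. So these contractions take place inside $B'$ and leave $E$ and $D_-$ unchanged. They also preserve $\det B'$.

In the resulting graph, $E$ is the only $(-1)$-vertex apart from possibly the root. Consider a sequence of blow-ups producing this graph from the root. Each blow-up after the first must be centred at the newest vertex or at an edge incident to it. Otherwise two non-adjacent $(-1)$-vertices other than the root would appear, and every later graph would again contain two such vertices. In particular, $E$ is the last vertex created.

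At each stage, call the part of the graph separated from the root by the newest vertex the *tail*. The next blow-up either makes the tail empty, leaves it unchanged, or appends the previously newest vertex to its attached end. By induction, the tail is always empty or a chain attached by one of its ends. Hence $E$ meets an end component of $D_-$.

Let $-c_1,\dots,-c_l$ be the weights along $D_-$, starting from the end away from $E$. Let $\mu_1,\dots,\mu_l$ be the multiplicities. The equations $Z\cdot C_i=0$ read
$$\mu_{i+1}=c_i\mu_i-\mu_{i-1},\qquad\mu_0=0,\quad\mu_{l+1}=m_E .$$
This is the recursion for the determinants of the initial subchains, so $m_E=\mu_1p'$. By (12), $\det B'\cdot p'=m_E^2$. Combining this with (13) gives
$$p\ \ge\ \det B'=\mu_1^2\,p'\ \ge\ p' .$$

### Equality

Suppose $p=p'$. If $p=1$, there is no reducible fibre. Otherwise $j=0$, so $Z$ consists of $B$, $D_-$ and $E$, and $[E]$ is a rational combination of $[D]$ and the components of $B\cup D_-$. In both cases, every fibre component lies in the rational span of the components of $D_\pm$.

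By (F3), $H_2(X;\mathbb Q)$ is spanned by $S$, $f$ and exceptional classes orthogonal to $f$. These exceptional classes are effective, so they are sums of fibre components. Hence $H_2(X;\mathbb Q)$ is spanned by the components of $D_\pm$.

By (11), $b_2(W)=0$. So Theorem A applies, with $\kappa_\pm=2/\sqrt p$, and $W$ is trivial. Conversely, a trivial cobordism clearly has $p=p'$. ∎

## 6. Proof of Corollary C

**(1)** By Theorem A, it suffices to check that $\pi_1(Y)$ determines $\kappa(Y)$. If $\pi_1$ is finite, then $\kappa=2/\sqrt{|\pi_1|}$. Otherwise $\chi\le0$, and, since $e\neq0$, the regular fibre generates the centre of $\pi_1$. The quotient by the centre is the orbifold group of the base, which determines $\chi$. The class of the central extension determines $e$.

**(2)** The second Betti numbers of minimal fillings of $(S^3/G,\xi_0)$ are bounded [Lis, OO, BO]. Take a Stein filling $P$ [BdO] and stack $n$ copies of $W$ on it, rescaling and inserting collars.

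Since $S^3/G$ is a rational homology sphere, the resulting symplectic form is exact, so the filling is minimal. Its second Betti number is $b_2(P)+n\,b_2(W)$. Hence $b_2(W)=0$, and Theorem A applies.

**(3)** Let $\xi$ be the contact structure on the convex end. Integral homology cobordant lens spaces are orientation-preservingly diffeomorphic [DW], so this end is also $L(p,q)$.

Gluing $W$ to a filling of $\xi_0$ gives a filling of $\xi$ with the same $c_1^2$, Euler characteristic and signature. So $\xi$ is tight, and Gompf's invariant [Go] satisfies $\theta(\xi)=\theta(\xi_0)$.

By the Giroux–Honda classification [Gi, Ho], $\xi$ is obtained by Legendrian surgery on the standard chain of unknots, with framings $-a_i\le-2$. The rotation vector $\mathbf r$ satisfies $|r_i|\le a_i-2$, and $\xi_0$ corresponds to $\mathbf r=\pm(a_i-2)_i$.

Let $Q$ be the linking matrix. Then $\theta(\xi)$ equals $\mathbf r^{T}Q^{-1}\mathbf r$ plus a constant depending only on $Q$. All entries of $Q^{-1}$ are negative, so $\theta(\xi)=\theta(\xi_0)$ forces $\mathbf r=\pm(a_i-2)_i$. Thus $\xi$ is contactomorphic to $\xi_0$, and Theorem A applies. ∎

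## 7. Proof of Proposition D

Let $\Lambda_k\subset(S^3,\xi_0)$ be the standard Legendrian unknot with $k$ positive and $k$ negative stabilisations. We use the following result of Dimitroglou Rizell [DR, §§3.1–3.3].

> Given finitely many knots $K_i$ and sufficiently large $k$, there are Lagrangian concordances $A_i$ from $\Lambda_k$ to itself in the symplectisation of $S^3$, obtained smoothly by spinning $K_i$ into the trivial cylinder. The complement of $A_i$ has fundamental group $\pi_1(S^3\setminus K_i)$, with meridians corresponding to meridians.

Take $K_i$ to be the torus knot $T(2,\ell_i)$, for distinct odd primes $\ell_1,\dots,\ell_n$. Put $p=2k+2$.

Enlarge $B^4$ by a piece of the symplectisation containing the non-cylindrical part of $A_i$. Attach a Weinstein handle along the upper copy of $\Lambda_k$, and call the result $P_+$.

The union of $A_i$ and the core of the handle is a Lagrangian disc, attached to $B^4$ along the lower copy of $\Lambda_k$. By the Lagrangian neighbourhood theorem, the union of $B^4$ and this disc has a neighbourhood $P_-$ symplectomorphic to a ball with a thin Weinstein handle attached along $\Lambda_k$.

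Then $W_i=P_+\setminus\operatorname{int}P_-$ is a symplectic cobordism. Both of its ends are the Legendrian surgery on $\Lambda_k$, which is $L(p,1)$ with a Stein fillable, hence tight, contact structure.

Smoothly, $W_i$ is the exterior of $A_i$ with $[0,1]\times S^1\times D^2$ glued in along the slope $-p$. So it is an integral homology cobordism. It is Liouville because $H^2(W_i,\partial W_i;\mathbb R)=0$. The longitude of an unknot is null-homotopic in its complement, so
$$\pi_1(W_i)=\pi_1(S^3\setminus K_i)/\langle\!\langle\mu^p\rangle\!\rangle ,$$
where $\mu$ is a meridian.

For an odd prime $\ell$, a knot group surjects onto the dihedral group of order $2\ell$ exactly when $\ell$ divides the determinant of the knot. Such a surjection sends $\mu$ to a reflection, so it kills $\mu^p$, because $p$ is even.

The determinant of $K_i$ is $\ell_i$. Hence $\pi_1(W_i)$ surjects onto the dihedral group of order $2\ell_j$ exactly when $j=i$. These groups are therefore non-abelian and pairwise non-isomorphic. ∎
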